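\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{On Bounded Weight Codes and Prefix Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest size $B(n,d,w)$ of a binary code of length $n$, distance at least
$d$, and weights at least $w$ is compared with its constant weight counterpart
$A(n,d,w)$. Inverting prefixes of codewords, as in Knuth's balancing method,
is shown to give $A(n,d,w)\le B(n,d,w)\le (n+1)A(n,d,w)$ for all
$w\ge\lfloor n/2\rfloor$. The proof takes a few lines and involves no binomial
coefficient or entropy estimate. Two results of Bachoc, Chandar, Cohen,
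Sol\'e, and Tchamkerten follow at once: the asymptotic unimodality of
$A(n,d,w)$, and the determination of the growth rate of $B(n,d,w)$.
Separately, their degree two improvement of the Johnson bound is derived from
one application of the Cauchy--Schwarz inequality.
\end{abstract}

\begin{IEEEkeywords}
Constant weight codes, heavy weight codes, Knuth balancing, Johnson bounds
\end{IEEEkeywords}

\section{Introduction}

Call a subset of $\{0,1\}^n$ an $(n,d)$ code if its distinct words are at
Hamming distance at least $d$ from each other. The largest size of such a code
is written $A(n,d)$. It is written $A(n,d,w)$, $B(n,d,w)$, or $L(n,d,w)$ when
all codewords must have weight exactly $w$, at least $w$, or at most $w$,
respectively. The function $B$ was introduced by Cohen, Sol\'e, and Tchamkerten
\cite{CST} in connection with asynchronous communication. They showed that it
has the exponential growth rate of $A(n,d)$ when $w/n\le 1/2$, and conjectured
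that it has the growth rate of $A(n,d,w)$ when $w/n>1/2$.

Bachoc, Chandar, Cohen, Sol\'e, and Tchamkerten \cite{BCCST} settled the
conjecture by proving that the growth rate of $A(n,d,w)$ is unimodal in $w/n$,
with a maximum at $1/2$. To move a code from weight $\omega_1n$ to weight
$\omega_2n$, they translate it by a random word of weight
$n(\omega_2-\omega_1)/(1-2\omega_1)$. They express the probability of success
as a ratio of binomial coefficients, and bound it below by $(n+1)^{-2}$ through
entropy estimates, leaving rounding aside. A decomposition into weight classes
then gives the result on $B$. The averaging step is an instance of an
inequality of Levenshtein \cite{Lev}. Akhiiarov, Boyvalenkov, Cherkashin, and
Raigorodskii \cite{ABCR} recently generalized that inequality, and obtained
unimodality over every alphabet by way of multinomial coefficients, mutual
information, and majorization. They also point to work of Samorodnitsky from
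2001 on the binary case.

In this paper we replace the averaging by a fixed list of $n+1$ translations,
the same for all weights. When the bits of a word are inverted one after the
other, its weight passes through every integer between its initial value and
the weight of the complement. This fact and the pigeonhole principle make up
the whole proof (Proposition~\ref{key}). There is no parameter to tune, no
probability to estimate, and no splitting into weight classes. The resulting
inequality holds at every length and loses only a factor $n+1$.

Prefix inversion is due to Knuth \cite{K}, who used it to encode data into
balanced words. It was adapted to other target weights by Skachek and Immink
\cite{SI}, and combined with error correction by Weber, Immink, and Ferreira
\cite{WIF}. Closest to our use of it is a variant of Chee, Kiah, and Wei
\cite{CKW}, which turns a cyclic code of odd length $n$ into a balanced code of
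length $n+1$, with no loss in distance and a loss of at most a factor $n$ in
size. The idea of comparing weights by translating a code is the one used in
\cite{Lev,BCCST}. Our contribution is the observation that Knuth's translations
suffice for the theorem of \cite{BCCST}.

Section~\ref{prelim} proves the finite length inequalities, and
Section~\ref{results} reads off the asymptotic statements.
Section~\ref{johnson}, which is independent of these two, gives a short proof
of the explicit bound on $L(n,d,w)$ found in \cite{BCCST}.
Section~\ref{conclusion} comments on larger alphabets. No outside result on
codes is used in the proofs.

\section{Elementary bounds}\label{prelim}

We write $\wt(\bc)$ for the weight of $\bc$, and $\oplus$ for componentwise
addition modulo $2$. A translation $\bc\mapsto\bc\oplus\bt$ is a bijection that
preserves distances. Complementation is one such map, so
\begin{equation}\label{sym}
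A(n,d,w)=A(n,d,n-w)\,.
\end{equation}
Moreover, in any code or in its complement, at least half of the words have
weight at least $n/2$. Hence
\begin{equation}\label{half}
\tfrac12 A(n,d)\le B(n,d,w)\le A(n,d)\qquad\text{for } w\le n/2\,.
\end{equation}

The next proposition deals with large weights.

\begin{prop}\label{key}
For all integers $w,j$ with $\lfloor n/2\rfloor\le w\le j\le n$, we have
\begin{equation}\label{main}
A(n,d,j)\le B(n,d,w)\le (n+1)\,A(n,d,w)\,.
\end{equation}
\end{prop}

\begin{IEEEproof}
The first inequality holds by definition. For the second, let $C$ be an $(n,d)$
code with all weights at least $w$, and for $0\le k\le n$ let
$\bt_k=1^k0^{n-k}$.

For every $\bc\in C$ there is a $k$ with $\wt(\bc\oplus\bt_k)=w$. Indeed, if
$\wt(\bc)=w$ we take $k=0$. Otherwise, as $k$ runs from $0$ to $n$, the weight
of $\bc\oplus\bt_k$ starts above $w$, moves by steps of $\pm1$, and ends at
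\[
n-\wt(\bc)\le n-w-1\le w\,,
\]
so it takes the value $w$.

For fixed $k$, the words of weight $w$ in $C\oplus\bt_k$ form a constant weight
$(n,d)$ code. Thus each of the $n+1$ values of $k$ serves at most $A(n,d,w)$
codewords, and $|C|\le(n+1)A(n,d,w)$.
\end{IEEEproof}

\section{Asymptotics}\label{results}

As in \cite{BCCST}, for $\delta,\omega\in[0,1]$ we put
\[
a(\delta,\omega)=\limsup_{n\to\infty}\frac1n
\log_2 A(n,\lfloor\delta n\rfloor,\lfloor\omega n\rfloor)\,,
\]
and define $b(\delta,\omega)$ from $B(n,d,w)$, and $a(\delta)$ from $A(n,d)$,
in the same way. A factor $2$ or $n+1$ does not change these rates. The three
statements below are Proposition~3, Theorem~1, and Corollary~1 of
\cite{BCCST}. In their proofs, $d=\lfloor\delta n\rfloor$.

\begin{prop}\label{low}
If $0\le\delta\le1$ and $0\le\omega\le1/2$, then $b(\delta,\omega)=a(\delta)$.
\end{prop}

\begin{IEEEproof}
Take $w=\lfloor\omega n\rfloor$ in \eqref{half}.
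\end{IEEEproof}

The main theorem and the conjecture of \cite{CST} both come directly from
Proposition~\ref{key}.

\begin{thm}\label{uni}
For every $\delta\in[0,1]$, the function $\omega\mapsto a(\delta,\omega)$ is
non-decreasing on $[0,1/2]$ and non-increasing on $[1/2,1]$.
\end{thm}

\begin{cor}\label{high}
If $0\le\delta\le1$ and $1/2\le\omega\le1$, then
$b(\delta,\omega)=a(\delta,\omega)$.
\end{cor}

\begin{IEEEproof}[Proof of Corollary~\ref{high}]
Take $j=w=\lfloor\omega n\rfloor$ in \eqref{main}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{uni}]
Let $w=\lfloor\omega n\rfloor$ and $j=\lfloor\rho n\rfloor$. If
$1/2\le\omega\le\rho\le1$, then \eqref{main} gives
\[
A(n,d,j)\le(n+1)\,A(n,d,w)\,.
\]
If $0\le\rho\le\omega\le1/2$, then $n/2\le n-w\le n-j\le n$, and the same
inequality follows from \eqref{sym} and from \eqref{main} applied to $n-w$ and
$n-j$. In both cases $a(\delta,\rho)\le a(\delta,\omega)$.
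\end{IEEEproof}

\medskip
\noindent\emph{Remark:} Proposition~\ref{low} and Corollary~\ref{high} both
apply at $\omega=1/2$. The maximum in Theorem~\ref{uni} is therefore
$a(\delta,1/2)=a(\delta)$, an equality usually deduced from the
Elias--Bassalygo bound.

\section{An upper bound on $L(n,d,w)$ from the Cauchy--Schwarz inequality}
\label{johnson}

The explicit bound \cite[Theorem~3]{BCCST} was obtained by semidefinite
programming, after a computation of zonal functions for the symmetric group. It
too has a short proof. We keep the polynomials $(t-d)(t-n)$ and $u(u-w)$ chosen
in \cite{BCCST}, and run the familiar Euclidean proof of the Johnson bound
(see, e.g., \cite{AVZ}) with products of coordinates adjoined, as in the proof
of Welch's bound \cite{W}.

\begin{thm}\label{deg2}
Let $n\ge2$, $d\ge1$, and $0\le w\le(n+1)/2$. If
\[
\Delta:=d^2+\frac{2(n-w)(n+1-2w)}{n-1}\,d-(n-w)^2
\]
is positive, then
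\[
L(n,d,w)\le\frac{2d}{\Delta}\Big(d+\frac{2(n-w)^2}{n-1}\Big)\,.
\]
\end{thm}

\begin{IEEEproof}
Put $m=n-w$, $s=n+1-2w\ge0$, and $K=2m^2+(n-1)d$. View a binary word as a
vector $x\in\{\pm1\}^n$ through $0\mapsto1$, $1\mapsto-1$, and let
\[
\Phi(x)=\big((\sqrt{2d}\,x_i)_i,\ (x_ix_j)_{i\ne j}\big)
\in\R^n\times\R^{n(n-1)}\,.
\]
Let $z$ have its first $n$ coordinates equal to $2m/\sqrt{2d}$ and the other
$n(n-1)$ equal to $-1$, so that $\|z\|^2=nK/d$. If $x$ has weight $u$ and lies
at distance $t$ from $y$, then $\sum_i x_i=n-2u$ and $\sum_i x_iy_i=n-2t$.
Hence
\begin{align*}
\langle\Phi(x),z\rangle
 &=2m(n-2u)-(n-2u)^2+n=ns+4u(w-u)\,,\\
\langle\Phi(x),\Phi(y)\rangle
 &=2d(n-2t)+(n-2t)^2-n=n(n-1-2d)+4(t-d)(t-n)\,.
\end{align*}
Let $C$ be an $(n,d)$ code of size $M\ge1$ with all weights at most $w$, and
let $S=\sum_{x\in C}\Phi(x)$. The first identity gives
$\langle S,z\rangle\ge Mns\ge0$. In the second, the term $4(t-d)(t-n)$ equals
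$4dn$ when $x=y$, and is at most $0$ for distinct codewords. Therefore
\[
(Mns)^2\le\|z\|^2\|S\|^2\le\frac{nK}{d}\big(n(n-1-2d)M^2+4dnM\big)\,,
\]
that is,
\[
M\big(ds^2-(n-1-2d)K\big)\le4dK\,.
\]
Since $s=2m-(n-1)$, the coefficient of $M$ expands to
\[
2(n-1)d^2+4msd-2(n-1)m^2=2(n-1)\Delta\,.
\]
So $M\le 2dK/((n-1)\Delta)$, which is the stated bound.
\end{IEEEproof}

\medskip
\noindent\emph{Remark:} The proof in \cite{BCCST} also requires $\Delta>0$. In
the arXiv version this condition is rewritten as a lower bound on $d$, which is
misprinted: $(n,d,w)=(8,3,4)$ satisfies it, although $\Delta=-25/7$. When
$\Delta\le0$ the bound is negative or undefined, so our formulation loses no
valid case.

\section{Concluding remarks}\label{conclusion}

The unimodality of $a(\delta,\cdot)$ and the value of $b(\delta,\omega)$ for
$\omega\ge1/2$ have been reduced to the single inequality \eqref{main}. Its
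proof extends to the alphabet $\Z_q$, where the weight counts nonzero symbols
and $A_q(n,d,w)$ is defined accordingly. Suppose that the integer $w$ lies
between $j$ and $(1-1/q)n$, endpoints included, and let $\bc$ have weight $j$.
The words $\bc+\alpha\bt_n$, $\alpha\in\Z_q$, have average weight $(1-1/q)n$.
So, for some $\alpha$, $w$ lies between $\wt(\bc)$ and $\wt(\bc+\alpha\bt_n)$.
The weight of $\bc+\alpha\bt_k$ changes by at most one when $k$ increases by
one, and hence equals $w$ for some $k$. As there are $(q-1)n+1$ words of the
form $\alpha\bt_k$, we get
\[
A_q(n,d,j)\le\big((q-1)n+1\big)\,A_q(n,d,w)\,.
\]
This is a finite length form of the $q$-ary unimodality established in
\cite{ABCR}. We do not know whether the factor $n+1$ in \eqref{main} can be
replaced by an absolute constant.

\end{document}
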